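\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\Sy}{\mathsf S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\bP}{\overline\Pi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

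\title{The Exact Phase Transition of the\\ Constrained Random Demodulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constrained random demodulator samples a frequency-sparse signal by mixing it with a correlated waveform and integrating. Its known guarantees are sufficient conditions with logarithmic losses, and the interaction between the waveform and the distribution of the tones has been studied mainly by simulation. This paper determines the exact phase transition of $\ell_1$ recovery for every waveform generated by a mixing finite Markov chain, every integer compression ratio, and every positive continuous prior on the tones. The threshold is given by a deterministic variational formula, and in general it differs from the Donoho--Tanner curve. At high compression the formula can be solved. For $S$ tones in bandwidth $W$, the critical sampling rate is asymptotic to $\Upsilon S\log(W/S)$, where $\Upsilon$ is the peak of the waveform's power spectrum times the prior mean of its reciprocal. Matching the prior to the spectrum therefore does not remove the cost of the constraint, while a simple reweighting of the decoder does.
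\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{ideband} signals often occupy only a few frequencies, and a converter that exploits this can run far below the Nyquist rate. The designer of such a converter needs to know the lowest rate at which reconstruction works. Experiments show that this rate is sharply defined: recovery almost always succeeds above it and almost always fails below it. Locating this phase transition is well understood for Gaussian matrices, but the matrices realized in hardware are far from Gaussian.

\subsection{Phase Transitions for Random Demodulation}
The Random Demodulator (RD) of Tropp et al.\ \cite{tropp} multiplies the input by independent random signs at the Nyquist rate $W$, integrates, and samples at rate $R$. It recovers $S$ random tones when $R\ge C(S\log W+\log^3W)$. The authors of \cite{tropp} observed a sharp transition in their experiments and left its explanation open.

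Harms, Bajwa and Calderbank \cite{harms} replaced the signs by a run-length limited Markov sequence, which is easier to generate, and called the result the Constrained Random Demodulator (CRD). Their guarantees require a finite range of dependence, so they apply to Markov sequences only approximately, and their restricted isometry analysis calls for a power spectrum lying between $0$ and $2$. Their simulations show that the transition moves with the waveform and with the prior on the tones. It improves when the prior is proportional to the power spectrum (see also \cite{setti}), and it deteriorates at small $R/W$. They asked for a theory of this \emph{knowledge-enhanced} sampling.

\subsection{Our Contributions}
We make two contributions. The first is the exact phase transition of the CRD for arbitrary Markov waveforms and nonuniform priors (Theorem~\ref{thm:main}). The statement concerns exact recovery, and it includes a converse. It holds for a wider class of samplers, including nonuniform samplers with run-length constraints, whose analysis was also proposed in \cite{harms}. One consequence is that every such sampler recovers a number of tones proportional to $R$, with no condition on the spectrum.

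The second is a closed form at high compression (Theorem~\ref{thm:high}). For a waveform with power spectrum $F$, a tone prior $\pi$, and $\ell_1$ weights $w$, the critical rate is asymptotic to
\begin{equation}\label{eq:ups}
\Upsilon\, S\log(W/S),\qquad
\Upsilon=\Big(\max_\nu\frac{F(\nu)}{w(\nu)^2}\Big)\int_0^1\frac{\pi(\nu)w(\nu)^2}{F(\nu)}\,d\nu .
\end{equation}

\subsection{Other Work on Sharp Thresholds}
The Gaussian transition is due to Donoho and Tanner \cite{dt}; see also \cite{almt}, \cite{maleki} for complex signals, and \cite{khaj} for nonuniform priors. It extends to matrices with independent entries \cite{blm,ot}. For structured matrices, the results of \cite{dsl,wzf,gjkp} describe a fixed number of iterations of an algorithm, or a strongly convex estimator. Chen et al.\ \cite{chen} prove exact recovery at linear sparsity for random rows of a bounded unitary matrix, without the sharp constant. The CRD poses a further difficulty. Its columns have unequal norms, and aliased columns have correlations that do not vanish as $W\to\infty$, so the answer cannot be read off from a rotationally invariant model.

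Our proof borrows several ideas. The effective metric in Appendix~\ref{app:pen} solves a coherent potential equation \cite{soven}. The splitting of the solution into a Gaussian field and a local term is that of adaptive TAP and orthogonal message passing \cite{ow,map}. Lemma~\ref{lem:free} is a form of freeness with amalgamation \cite{voi}. Our admissibility condition plays the role of Gordon's inequality \cite{gordon}, and its duality uses Alberti's formula \cite{alberti}. Iterated clipping appears in \cite{lv,chen}.

\subsection{Organization and Notation}
Section~\ref{sec:back} describes the model, Section~\ref{sec:main} states the phase transition, and Section~\ref{sec:high} treats high compression. The main proofs are in the appendices.

We write $\ee(x)=e^{2\pi\imath x}$, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\preceq$ for the positive semidefinite order. An unmarked integral is over $[0,1)$. A standard Gaussian $Z\in\CC^L$ is circularly symmetric with $\E ZZ^*=I$. Positive constants $C,c$ may change from line to line and do not depend on $R$.

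\section{Background: The Constrained Random Demodulator}\label{sec:back}
\subsection{Matrix Representation}
Let $W=RL$, where the compression ratio $L$ is a fixed integer. The tone amplitudes form a vector $\alpha\in\CC^W$, and the Nyquist samples are $x_t=W^{-1/2}\sum_{\omega=0}^{W-1}\ee(-t\omega/W)\alpha_\omega$. Cut $x$ and the modulating sequence $\varepsilon\in\{\pm1\}^W$ into consecutive blocks $x^{(n)},\varepsilon^{(n)}$ of length $L$. The CRD records $\ip{\varepsilon^{(n)}}{x^{(n)}}$ for $0\le n<R$. Equivalently, it records $\Pi_nx^{(n)}$, where $\Pi_n=\varepsilon^{(n)}\varepsilon^{(n)T}/L$.

\begin{definition}
A \emph{Markov sampler} records $\Pi_nx^{(n)}$ for $0\le n<R$. Here $\Pi_n=\Pi(X_n)$ is an orthogonal projection on $\CC^L$, $(X_n)_{n\in\mathbb Z}$ is a stationary, irreducible, aperiodic Markov chain with finitely many states, and $\bP=\E\Pi_0$ satisfies $0\prec\bP\prec I$.
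\end{definition}

Suppose that $\varepsilon$ is a nonconstant function of such a chain and $L\ge2$. Then the CRD is a Markov sampler, with $X_n$ the path of the chain during block $n$. Indeed, the spectral measure of $\varepsilon$ has a nonzero continuous density, so the Toeplitz matrix $L\bP$ is positive definite, and $\tr\bP=1$. This covers the Markov-generated $(d,k)$ sequences of \cite{harms} with $d<k$. Taking $L=1$ and $\Pi_n\in\{0,1\}$ gives nonuniform samplers.

Tones that differ by a multiple of $R$ alias, so we group them. \emph{Site} $i\in\mathbb Z_R$ has position $\theta_i=i/R$ and consists of the tones $i+kR$, $0\le k<L$. Their normalized frequencies are $\nu_k(\theta_i)$, where $\nu_k(\theta)=(\theta+k)/L$. Define the unitary matrix $U(\theta)=L^{-1/2}[\ee(-j\nu_k(\theta))]_{0\le j,k<L}$. Then
\[
x^{(n)}=R^{-1/2}\sum_i\ee(-n\theta_i)\,U(\theta_i)(\alpha_{i+kR})_k .
\]
After the change of basis $U(\theta_i)$ at each site, the projection onto the row space $V$ of the sampler has the $L\times L$ blocks
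\begin{equation}\label{eq:P}
P_{ij}=\frac1R\sum_{n=0}^{R-1}\ee\big(n(\theta_i-\theta_j)\big)\Pi_n .
\end{equation}
We work in this basis, and call the original one \emph{tone coordinates}.

\subsection{Signal Recovery}
Fix continuous functions $\rho:[0,1]\to(0,1)$ and $w:[0,1]\to(0,\infty)$. Tone $\omega$ is active with probability $\rho(\omega/W)$. An active tone has a uniformly random phase $s_\omega$ and an arbitrary nonzero magnitude. The activity indicators, the phases and the sampler are all independent. The decoder solves
\begin{equation}\label{eq:bp}
\min_z\ \sum_\omega w(\omega/W)|z_\omega|\quad\text{subject to $z$ and $\alpha$ having the same samples.}
\end{equation}
Let $\xi$ denote the activity indicators and phases at a site with position $\theta$. The subdifferential of the objective at that site is
\[
\cC(\theta,\xi)=U(\theta)\prod_{k=0}^{L-1}\cC_k,\qquad
\cC_k=\begin{cases}\{w(\nu_k)s_k\},&k\text{ active},\\ \{z:|z|\le w(\nu_k)\},&\text{otherwise.}\end{cases}
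\]
The signal solves \eqref{eq:bp} exactly when $V$ meets the product of these sets. A point of the intersection is a \emph{certificate}.

\section{The Phase Transition}\label{sec:main}
\subsection{The Crosstalk Matrix}
On $L^2([0,1);\CC^L)$, let $\cP$ be the random projection that sends $\sum_n\ee(n\theta)x_n$ to $\sum_n\ee(n\theta)\Pi_nx_n$. Let $\mathcal X$ be a bounded operator built from $\cP$ and deterministic multiplication operators. By stationarity $\E\mathcal X$ commutes with shifts of $n$, so it is multiplication by a matrix function $\Sy[\mathcal X](\theta)$. Stationarity also gives $\int\tr\Sy[\mathcal X\mathcal Y]=\int\tr\Sy[\mathcal Y\mathcal X]$.

A \emph{metric} is a measurable Hermitian matrix function $Q(\theta)$ with $cI\preceq Q\preceq CI$ for some $c,C>0$. Taking the inverse on the range of $\cP$, define
\begin{equation}\label{eq:sigma}
\cK_Q=\cP(\cP Q\cP)^{-1}\cP,\qquad G_Q=\Sy[\cK_Q],\qquad \Sigma_Q=G_Q^{-1}-Q .
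\end{equation}
We call $\Sigma_Q$ the \emph{crosstalk matrix}. By (a) below, it measures the least error with which the row space can carry an unbiased copy of a fixed signal.

\begin{lemma}\label{lem:sigma}
Let $x\in L^2$ be deterministic.
\begin{enumerate}
\item[(a)] $\ip x{\Sigma_Qx}$ is the minimum of $\E\ip{v-x}{Q(v-x)}$ over random $v\in\operatorname{range}\cP$ with $\E v=x$. In particular, $\Sigma_Q$ is increasing and homogeneous in $Q$, and $\Sigma_I=\bP^{-1}-I\succ0$.
\item[(b)] If $v'\in\ker\cP$ and $\E v'=x$, then $\E\ip{v'-x}{Q^{-1}(v'-x)}\ge\ip x{\Sigma_Q^{-1}x}$.
\item[(c)] $\Sigma_Q\preceq C(\int\tr Q)I$, where $C$ depends only on the sampler.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The vector $v_0=\cK_QG_Q^{-1}x$ has mean $x$, and $\E\ip v{Qv_0}=\ip x{G_Q^{-1}x}$ for every competitor $v$. So $v_0$ minimizes $\E\ip v{Qv}$. Now subtract $\ip x{Qx}$.

(b) Let $v$ be the minimizer in (a) for $y=\Sigma_Q^{-1}x$. Since $v\perp v'$, we have $\ip yx=-\E\ip{v-y}{v'-x}$. Apply the Cauchy--Schwarz inequality.

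(c) Take $v=\cP\bP^{-1}x$. The covariances of $(\Pi_n)$ are summable, so $\E|v(\theta)-x(\theta)|^2\le C\|x\|_{L^2}^2$ for almost every $\theta$.
\end{IEEEproof}

\subsection{Admissible Profiles}
The threshold is expressed through a model for the value of a certificate at one site.

\begin{definition}
A \emph{profile} is a measurable function $u(\theta,Z,\xi)\in\CC^L$, with $\E|u|^2$ bounded in $\theta$, where $Z$ is a standard Gaussian independent of $\xi$. Put
\[
M=\E uZ^*,\qquad A=MM^*,\qquad B=\E uu^*-A .
\]
Thus $A(\theta)$ is the covariance of the Gaussian part $MZ$, and $B(\theta)$ is the second moment of the remainder $u-MZ$. The profile is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int\tr(\Sigma_QB)\le\int\tr(QA)\qquad\text{for every metric }Q .
\end{equation}
The \emph{defect} of $\rho$ is
\begin{equation}\label{eq:defect}
\cD(\rho)=\inf_{u\text{ admissible}}\int\E\dist^2\big(u,\cC(\theta,\xi)\big)\,d\theta .
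\end{equation}
\end{definition}

Informally, the remainders at all sites produce crosstalk, and \eqref{eq:adm} says that the Gaussian parts are large enough to account for it. We may let $u$ depend on further randomness independent of $Z$. Averaging that randomness out preserves $A$, decreases $B$, and does not increase the mean squared distance to $\cC$. Activating a tone shrinks $\cC$, so it follows that $\cD$ is nondecreasing in $\rho$.

\subsection{Main Results}
\begin{theorem}[Phase transition]\label{thm:main}
Fix a Markov sampler and the functions $\rho,w$, and let $R\to\infty$.
\begin{enumerate}
\item[(i)] If $\cD(\rho')=0$ for some continuous $\rho'$ with $\rho<\rho'<1$, then with probability tending to one, $\alpha$ is the unique solution of \eqref{eq:bp}.
\item[(ii)] If $\cD(\rho')>0$ for some continuous $\rho'$ with $0<\rho'<\rho$, then with probability tending to one, $\alpha$ is not a solution of \eqref{eq:bp}.
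\end{enumerate}
\end{theorem}

A \emph{prior} is a positive continuous function $\pi$ with $\int\pi=1$. If $\rho=t\pi$, the expected number of tones is $S\sim tW$.

\begin{corollary}\label{cor:tc}
Let $t_c=\sup\{t<1/\max\pi:\cD(t\pi)=0\}$. The probability of exact recovery at $\rho=t\pi$ tends to one for $t<t_c$ and to zero for $t>t_c$. Moreover, $t_c>0$.
\end{corollary}

The proofs are in Appendices \ref{app:flat}--\ref{app:exact}. They analyze a smooth penalized version of the certificate problem, show that its solution converges to an optimal profile, and then turn an approximate certificate into exact recovery.

\begin{remark}
As a check, let $\bP=\delta I$, $w=1$, and let $\rho$ be constant. Put $\delta_*=\min_{a\ge0}\{\rho(1+a^2)+(1-\rho)\E(|Z_1|-a)_+^2\}$, the complex Donoho--Tanner curve \cite{maleki}. In tone coordinates, every profile with values in $\cC$ has $A_{kk}\le(1-\delta_*)\E|u_k|^2$, so $Q=I$ forces $\delta\ge\delta_*$. The projection of a suitable multiple of $Z$ onto $\cC$ attains equality, with $A$ and $B$ multiples of $I$. It is admissible when $\delta\ge\delta_*$, since Lemma~\ref{lem:sigma}(a) with $v=\cP x/\delta$ gives $\int\tr\Sigma_Q\le(\delta^{-1}-1)\int\tr Q$.
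\end{remark}

\section{Knowledge-Enhanced Sampling at High Compression}\label{sec:high}
We now fix the waveform and let $L$ grow. Let $F(\nu)=\sum_m\E[\varepsilon_0\varepsilon_m]\ee(m\nu)$ be its power spectrum, so that $\int F=1$.

\begin{theorem}[High compression]\label{thm:high}
Let $\varepsilon$ be a mean-zero $\pm1$-valued function of a stationary, irreducible, aperiodic finite Markov chain, and suppose that $F>0$ everywhere. Let $t_c(L)$ be the threshold of the CRD for the prior $\pi$ and the weights $w$. With $\Upsilon$ as in \eqref{eq:ups},
\[
\lim_{L\to\infty}t_c(L)\,L\log L=1/\Upsilon .
\]
\end{theorem}

The proof is in Appendix~\ref{app:high}. Since $R/S\sim1/(tL)$, the theorem gives the rate \eqref{eq:ups}, with $W\to\infty$ first and then $L\to\infty$. We always have $\Upsilon\ge1$, with equality exactly when $w^2$ is proportional to $F$. Three cases are of interest.
\begin{itemize}
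\item With $w=1$ and a uniform prior, $\Upsilon=(\max F)\int F^{-1}$.
\item With $w=1$ and the matched prior $\pi=F$, $\Upsilon=\max F$. For a nonflat spectrum this improves on the uniform prior, but it is still worse than the value $\Upsilon=1$ of the RD. Both findings agree with the experiments of \cite{harms} at small $R/W$.
\item With $w=\sqrt F$, which normalizes the columns, $\Upsilon=1$ for every prior. To leading order, the switching constraint then costs nothing.
\end{itemize}

For example, let every run last at least two chips and thereafter end at each chip with probability $1/2$. The autocorrelation satisfies $r_0=1$, $r_1=1/3$ and $r_{m+2}=(r_{m+1}-r_m)/2$, so
\[
F(\nu)=\frac{8}{3\,|2-\ee(\nu)+\ee(2\nu)|^2},\qquad \max F=\frac{64}{21},\qquad\int F^{-1}=\frac94 .
\]
The three values of $\Upsilon$ are $48/7$, $64/21$ and $1$.

\section{Conclusions}
We have located the phase transition of the constrained random demodulator as a function of the waveform, the prior and the decoder weights. At finite compression the answer is variational, and at high compression it depends on the waveform only through its power spectrum. The analysis assumes on-grid tones, random phases, noiseless samples and an integer ratio $W/R$. Relaxing these assumptions, and optimizing \eqref{eq:defect} over waveforms at finite $L$, remain open.

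\appendices
\section{Flat Matrices}\label{app:flat}
We first fix the sampler. Let $f_n$ be a centered function of $X_n,\dots,X_{n+k}$, and let $|a_n|\le1$. McDiarmid's inequality for Markov chains \cite{paulin} gives $\PP\{|\sum_{n<R}a_nf_n|>t\sqrt R\}\le Ce^{-ct^2}$. Hence, almost surely, for every such $f$ and all large $R$,
\begin{equation}\label{eq:T1}
\max_j\Big|\frac1R\sum_{n<R}\ee(n\theta_j)f_n\Big|\le R^{-1/3}.
\end{equation}
By the same tail bound and Markov's inequality, for each $R$,
\begin{equation}\label{eq:T2}
\sum_j|P_{0j}-\bP1_{j=0}|^4\le C_0/R
\end{equation}
with probability at least $1-C/C_0$. Fix $C_0$ and a realization satisfying \eqref{eq:T1}, and let $R$ range over the integers for which \eqref{eq:T2} holds. It suffices to prove Theorem~\ref{thm:main} in this setting; bounded convergence and $C_0\to\infty$ then remove the conditioning. So $P$ is deterministic from here through Appendix~\ref{app:exact}.

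Matrices below are sequences indexed by $R$, with $R\times R$ blocks and bounded operator norm. Blocks may be real-linear maps of $\CC^L\cong\mathbb R^{2L}$, and $^T$ is the real transpose. Put
\[
\|X\|_{(p)}=\Big(\frac1R\,\E\sum_{i,j}|X_{ij}|^p\Big)^{1/p},\qquad p=2,4 .
\]
Then $\|X\|_{(4)}^4\le C\|X\|_{(2)}^2\le C$. A deterministic matrix is \emph{flat} if $\|X\|_{(4)}\to0$. A bounded deterministic sequence $(b_i)$, viewed also as a block-diagonal matrix, is \emph{slow} if the step functions $\theta\mapsto b_{\lfloor R\theta\rfloor}$ are precompact in $L^2$. Convergence of such sequences means convergence in $L^2$. Let $\mathcal A$ be the closure, in operator norm uniformly in $R$, of the polynomials in $P$ and slow complex-linear sequences.

\begin{lemma}\label{lem:flat}
The block diagonal of any $X\in\mathcal A$ is slow, and the rest of $X$ is flat. If the slow sequences defining $X$ converge, the block diagonal converges to $\Sy[\mathcal X]$, where $\mathcal X$ is the same expression in $\cP$ and the limits.
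\end{lemma}
\begin{IEEEproof}
It suffices to treat a polynomial, along a subsequence on which its slow sequences converge. Replace each limit by a Fej\'er mean of high degree. This keeps the operator norms bounded. It changes $X$ little in $\|\cdot\|_{(2)}$ and, by the trace property, it changes $\Sy[\mathcal X]$ little in $L^2$. So we may assume that the slow sequences are trigonometric polynomials.

In the time domain, $X$ is then banded. Apart from boundedly many rows, its $(n,n-m)$ block is a fixed function $f_{m,n}$ of the states near time $n$. Therefore
\[
X_{ij}=\sum_m\ee(m\theta_j)\frac1R\sum_n\ee\big(n(\theta_i-\theta_j)\big)f_{m,n}+O(1/R).
\]
By \eqref{eq:T1}, this equals $1_{i=j}\Sy[\mathcal X](\theta_i)+o(1)$ uniformly in $i,j$. The rows of $X$ have bounded Euclidean norm, so the off-diagonal part is flat.
\end{IEEEproof}

We use three standard Gaussian facts. Let $\omega,\tilde\omega$ be independent standard real Gaussian vectors, let $\omega^t=t\omega+\sqrt{1-t^2}\,\tilde\omega$, and let $J_Y$ denote the Jacobian of $Y$. For Lipschitz maps $Y,Y'$ and $p\ge2$,
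\begin{align}
\Cov(Y,Y')&=\int_0^1\E\big[J_Y(\omega)J_{Y'}(\omega^t)^T\big]\,dt,\label{eq:cov}\\
\|Y-\E Y\|_{L^p}&\le C\sqrt p\,\big\|\,|J_Y|\,\big\|_{L^p}\label{eq:poin}
\end{align}
(see \cite{np,pisier}). If $Y$ is centered and of fixed dimension, and $Y_0$ is a centered Gaussian with the same covariance, then \cite[Ch.~6]{np}
\begin{equation}\label{eq:stein}
|\E f(Y)-\E f(Y_0)|\le C\|\nabla^2f\|_\infty\int_0^1\E|\mathcal T_t-\E\mathcal T_t|\,dt,\qquad \mathcal T_t=J_Y(\omega)J_Y(\omega^t)^T .
\end{equation}

The next lemma allows the diagonal factors to be strongly dependent on one another and on the flat factors.

\begin{lemma}\label{lem:free}
Let $A_0,\dots,A_n$ be flat. Let $D_1,\dots,D_n$ be centered block-diagonal functions of a Gaussian vector. Suppose that their blocks are bounded and that each map $\omega\mapsto(D_{a,i})_i$ is Lipschitz into $\ell_2$, uniformly in $R$. Then
\[
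\|A_0D_1A_1\cdots D_nA_n\|_{(4)}\to0,\qquad\text{and for $n\ge1$,}\qquad\|\E[D_1A_1\cdots A_{n-1}D_n]\|_{(2)}\to0 .
\]
\end{lemma}
\begin{IEEEproof}
Use induction on $n$; the case $n=0$ is the definition. The mean vanishes when $n=1$. For $n\ge2$, apply \eqref{eq:cov} to the centered block $D_{1,k}$ and row $k$ of the remaining product. The mean becomes $\sum_{a=2}^n\int_0^1\E[H_aS_a]\,dt$, where $S_a$ is the product to the right of $D_a$ and
\[
(H_a)_{km}=\sum_l\partial_lD_{1,k}(\omega^t)\,(T_a)_{km}\,\partial_lD_{a,m}(\omega),\qquad T_a=A_1D_2\cdots A_{a-1}.
\]
Thus $|(H_a)_{km}|\le C|(T_a)_{km}||Y_{km}|$, where $Y=J_{D_1}(\omega^t)J_{D_a}(\omega)^T$ has bounded operator norm. By Cauchy--Schwarz and induction, $\|H_a\|_{(2)}\le C\|T_a\|_{(4)}\|Y\|_{(4)}\to0$. This proves the second claim.

Let $X=A_0D_1\cdots A_n$. We now know that $\|\E X\|_{(4)}\to0$. Write $X=T^aD_aS^a$. The Lipschitz assumption gives $|\nabla X_{ij}|^2\le C\sum_a\sum_k|T^a_{ik}|^2|S^a_{kj}|^2$. The rows and columns of $S^a$ have bounded norm, so
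\[
\sum_{i,j}\Big(\sum_k|T^a_{ik}|^2|S^a_{kj}|^2\Big)^2\le C\sum_{i,k}|T^a_{ik}|^4 .
\]
By \eqref{eq:poin} and induction, $\|X-\E X\|_{(4)}\le C\sum_a\|T^a\|_{(4)}\to0$.
\end{IEEEproof}

\section{The Penalized Certificate}\label{app:pen}
\subsection{A Smooth Problem}
Fix continuous functions $0<\rho_1<\rho_2<1$. Give each tone an independent standard complex Gaussian $\gamma$ and the phase $s=\gamma/|\gamma|$. Put the tone in $\Omega_j$ if $e^{-|\gamma|^2}<\rho_j(\nu)$. Then $\Omega_1\subset\Omega_2$, and $(\Omega_j,s)$ follows the signal model with density $\rho_j$. Write $\cC^j$ for the corresponding site sets.

Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\tau=\beta\big((e^{-|\gamma|^2}-\rho_1)/(\rho_2-\rho_1)\big)$. Define $\tC(\theta,\gamma)$ like $\cC$, using for each tone the disc with center $w\tau s$ and radius $w(1-\tau)$. The centers and radii have bounded first and second derivatives in $\gamma$, and
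\begin{equation}\label{eq:sand}
\cC^2\subset\tC\subset\cC^1 .
\end{equation}
For $\Lambda\ge1$ and $u\in\CC^L$, let
\[
\varphi(\theta,\gamma;u)=\tfrac12|u|^2+\tfrac\Lambda2\,\E_{Z'}\dist^2\big(u+Z'/\Lambda,\ \tC(\theta,\gamma)\big),
\]
where $Z'$ is a standard Gaussian. The real Hessian $\Xi=\nabla_u^2\varphi$ satisfies $I\preceq\Xi\preceq(1+\Lambda)I$. The mixed derivative $\Theta=\partial_\gamma\nabla_u\varphi$ satisfies $\|\Theta\|\le C\Lambda$. Because of the Gaussian smoothing, both are Lipschitz in $(\gamma,u)$. If $\res(u)$ denotes $u$ minus its projection onto $\tC$, then
\begin{equation}\label{eq:phi}
\varphi\ge\tfrac12|u|^2+\tfrac\Lambda2|\res(u)|^2,\qquad |\nabla\varphi-u-\Lambda\res(u)|\le C,
\end{equation}
with $C$ independent of $\Lambda$.

Let $\gamma_i\in\CC^L$ collect the Gaussians of site $i$. Let $u=u(\gamma)$ minimize $\sum_i\varphi(\theta_i,\gamma_i;u_i)$ over $V$, and put $\lambda_i=\nabla\varphi(\theta_i,\gamma_i;u_i)$. Then $\lambda\perp V$, and strong convexity shows that $u$ is $C\Lambda$-Lipschitz in $\gamma$. Rotating $\gamma$ by a common phase rotates $u$ by the same phase. So $\E u=0$, and by \eqref{eq:poin} all moments of $u_i$ are bounded. In the rest of this appendix, constants may depend on $\Lambda$.

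\begin{lemma}\label{lem:slow}
Fix $t\in[0,1]$ and define $\gamma^t$ as in \eqref{eq:cov}. If $(b_i)$ is slow and $f$ is bounded and continuous, then the means of
\begin{equation}\label{eq:mult}
f\big(b_i,\gamma_i,u_i(\gamma),\gamma_i^t,u_i(\gamma^t)\big)
\end{equation}
form a slow sequence.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:P}, $V$ is invariant under cyclic shifts of the sites. Let $u'$ minimize $\sum_i\varphi(\theta_{i+k},\gamma_i;u'_i)$ over $V$. Then $(\gamma_i,u'_i(\gamma),\gamma^t_i,u'_i(\gamma^t))$ has the law of the original quadruple at site $i+k$. Strong convexity gives
\[
|u'-u|^2\le\sum_i|\nabla\varphi(\theta_{i+k},\gamma_i;u_i)-\nabla\varphi(\theta_i,\gamma_i;u_i)|^2 .
\]
Continuity in $\theta$ and the moment bounds show that $R^{-1}\E|u'-u|^2\to0$ as $k/R\to0$, uniformly in $R$. (Only $k$ indices wrap around.) Hence the means of \eqref{eq:mult} are uniformly continuous under translation in $L^2$, and the Kolmogorov--Riesz criterion applies.
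\end{IEEEproof}

A \emph{multiplier} is a block-diagonal matrix with blocks \eqref{eq:mult}, where $f$ is uniformly Lipschitz in its last four arguments, and rotating these arguments by a common phase conjugates $f$ by that phase. Multipliers are closed under sums, products and transposes. Their means are slow and, by phase invariance, complex-linear. Both $\Xi$ and $\Theta$ are multipliers.

A \emph{word} is a nonempty product whose factors alternate between flat elements of $\mathcal A$ and centered multipliers. Lemma~\ref{lem:free} gives two facts.
\begin{itemize}
\item[(W1)] A word containing a flat factor tends to zero in $\|\cdot\|_{(4)}$.
\item[(W2)] The mean of a word containing a multiplier tends to zero in $\|\cdot\|_{(2)}$.
\end{itemize}
By Lemmas \ref{lem:flat} and \ref{lem:slow}, the product of two factors of one kind is a slow sequence plus a factor of that kind. A slow sequence can be absorbed into a neighboring factor. Reducing from the middle, by induction on the lengths, gives a third fact.
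\begin{itemize}
\item[(W3)] If the words $X,Y$ begin with factors of the same kind, then $XY^T$ is a slow sequence plus a finite sum of words, each containing a factor of that kind.
\end{itemize}

\subsection{The Limiting Profile}
\begin{proposition}\label{prop:limit}
Every subsequence of values of $R$ has a further subsequence with the following property. There are a metric $Q$ with $I\preceq Q\preceq(1+\Lambda)I$ and a bounded function $\Gamma(\theta)\succeq0$. Put $\Sigma=\Sigma_Q$, $G=G_Q$, $\cK^\circ=\cK_Q-G$ and $h_*=\Gamma^{1/2}Z$, and let $u_*(\theta,Z,\gamma)$ solve $\nabla\varphi(u_*)+\Sigma u_*=h_*$. Then:
\begin{enumerate}
\item[(a)] $R^{-1}\sum_i\E f(\theta_i,\gamma_i,u_i)\to\int\E f(\theta,\gamma,u_*)$ for continuous $f$ with $|f|\le C(1+|u|^2)$;
\item[(b)] $\E(\Xi_*+\Sigma)^{-1}=G$, where $\Xi_*=\nabla^2\varphi(u_*)$;
\item[(c)] the profile $u_*$ has Gaussian part $Gh_*$, and $A=\Sy[\cK^\circ G^{-1}BG^{-1}\cK^\circ]$.
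\end{enumerate}
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: the metric.} Apply Lemma~\ref{lem:slow} to a countable dense family of test functions. Along a subsequence, the laws of $\Xi_i$ converge, in $L^2$ against each test function, to laws $\mu_\theta$. For $\Sigma\succeq0$, put $q(\Sigma)=(\E_{\mu_\theta}(\Xi+\Sigma)^{-1})^{-1}-\Sigma$. This matrix is complex-linear, and completing the square gives
\begin{equation}\label{eq:cpa}
\ip x{q(\Sigma)x}=\min_{v:\ \E v=x}\E\big[\ip v{\Xi v}+\ip{v-x}{\Sigma(v-x)}\big],
\end{equation}
with real inner products. So $q$ is increasing and $I\preceq q\preceq(1+\Lambda)I$. By Lemma~\ref{lem:sigma}(a), the iteration $Q\mapsto q(\Sigma_Q)$ started at $I$ is increasing and bounded. The operators $\cK_Q$ converge strongly along it, so its limit is a fixed point. That is,
\begin{equation}\label{eq:fix}
\E_{\mu_\theta}(\Xi+\Sigma)^{-1}=G .
\end{equation}

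\emph{Step 2: the Jacobians.} Let $Q_i,\Sigma_i$ be the averages of $Q,\Sigma$ over $[\theta_i,\theta_i+1/R)$, and let $G_i=(Q_i+\Sigma_i)^{-1}$. We use the same letters for the resulting block-diagonal matrices. The matrix $K=P(PQP)^{-1}P$ lies in $\mathcal A$ by a Neumann series, and $K^\circ=K-G$ is flat by Lemma~\ref{lem:flat}. Define
\[
h=\lambda+\Sigma u,\qquad b=Qu-\lambda,\qquad N=G^{-1}K^\circ .
\]
Since $\lambda\perp V$, we have $Kb=u$. Also $G(h+b)=u$. Hence $h=Nb$. Differentiating $\nabla\varphi(u_i)+\Sigma_iu_i=h_i$ gives $J_b=\Delta J_h+\Theta'$, with the multipliers
\[
\Delta=G^{-1}(\Xi+\Sigma)^{-1}-I,\qquad\Theta'=-G^{-1}(\Xi+\Sigma)^{-1}\Theta .
\]
Therefore
\begin{equation}\label{eq:neu}
J_h=\sum_{k<n}(N\Delta)^kN\Theta'+(N\Delta)^nJ_h .
\end{equation}
By \eqref{eq:fix}, $\|\E\Delta\|_{(2)}\to0$, so for fixed $n$ we may replace $\Delta$ by its centered version.

To bound the last term, reduce $(N\Delta)^n((N\Delta)^n)^T$ from the middle. It equals a slow sequence $z_n$ plus words that begin and end with a flat factor. Here $z_0=I$, and $z_n$ is the block diagonal of $N\,\E[\Delta z_{n-1}\Delta^T]N^*$. Pass to the limit, and write $\mathcal N=G^{-1}\cK^\circ$. Since $\cK_QQ\cK_Q=\cK_Q$,
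\begin{equation}\label{eq:ward}
\Sy[\mathcal NQ\mathcal N^*]=G^{-1}(G-GQG)G^{-1}=\Sigma .
\end{equation}
Since $\Xi\succeq I$, we have $\Sigma\preceq(1-\kappa)(\Xi+\Sigma)$ for some $\kappa>0$. With \eqref{eq:fix}, this gives
\[
\E[\Delta\Sigma\Delta^T]=G^{-1}\E\big[(\Xi+\Sigma)^{-1}\Sigma(\Xi+\Sigma)^{-1}\big]G^{-1}-\Sigma\preceq(1-\kappa)G^{-1}-\Sigma\preceq(1-\kappa)Q .
\]
As $I\preceq C\Sigma$, induction gives $\lim z_n\preceq C(1-\kappa)^n\Sigma$. By (W1), $\limsup\|(N\Delta)^n\|_{(2)}^2\le C(1-\kappa)^n$, and $J_h$ has bounded operator norm. Thus, up to errors that are arbitrarily small in $\|\cdot\|_{(2)}$:
\begin{itemize}
\item $J_h$ is a finite sum of words beginning with a flat factor;
\item $J_b$ is a slow sequence plus a finite sum of words beginning with a multiplier.
\end{itemize}
In products of two Jacobians, these errors are small in $R^{-1}$ times the expected nuclear norm. That norm also controls the average size of the diagonal blocks.

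\emph{Step 3: the Gaussian limit.} By (W1) and (W3), for each $t$ the diagonal blocks of $J_h(\gamma)J_h(\gamma^t)^T$ are deterministic up to an error that vanishes on average over $i$. By (W1), the diagonal blocks of $J_h$ vanish on average. Apply \eqref{eq:stein} to $(h_i,\gamma_i)$. On average over $i$, its law approaches that of a Gaussian pair with independent components. The covariance of $h_i$ is circular by phase invariance, and it is slow by Lemma~\ref{lem:slow} and truncation. Pass to a subsequence along which it converges to $\Gamma$.

The vector $u_i$ is a continuous function of $(\theta_i,\Sigma_i,h_i,\gamma_i)$. Approximation by smooth test functions and the moment bounds now give (a), and they identify $\mu_\theta$ as the law of $\Xi_*$. So \eqref{eq:fix} is (b).

\emph{Step 4: the covariance.} By Gaussian integration by parts and (b), $\E u_*h_*^*=G\Gamma$. So the Gaussian part of $u_*$ is $Gh_*$. Since $G_ib_i=u_i-G_ih_i$, the covariance of $b_i$ converges to $G^{-1}BG^{-1}$. By \eqref{eq:cov}, (W2) and (W3), $\Cov(b)$ is block-diagonal up to $o(R)$ in nuclear norm. Take the covariance of $Gh=K^\circ b$ and apply Lemma~\ref{lem:flat} to obtain (c).
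\end{IEEEproof}

\begin{lemma}\label{lem:opt}
The profile $u_*$ is admissible. It minimizes $\int\E\varphi(\hat u)$ over admissible profiles $\hat u(\theta,Z,\gamma)$.
\end{lemma}
\begin{IEEEproof}
Let $Q'$ be any metric and put $\Sigma'=\Sigma_{Q'}$. For deterministic $y$, the vector $\cK_Qy$ lies in the range of $\cP$ and has mean $Gy$. The vector $(Q\cK_Q-I)y$ lies in the kernel and has mean $-\Sigma Gy$. Parts (a) and (b) of Lemma~\ref{lem:sigma} therefore give
\[
\Sy[\cK^\circ Q'\cK^\circ]\succeq G\Sigma'G,\qquad
\Sy[\cK^\circ QQ'^{-1}Q\cK^\circ]\succeq G\Sigma\Sigma'^{-1}\Sigma G .
\]
Pair these with $G^{-1}BG^{-1}$, and use Proposition~\ref{prop:limit}(c) and the trace property. The first inequality becomes \eqref{eq:adm}, so $u_*$ is admissible. The second becomes
\begin{equation}\label{eq:dual}
\int\tr(\Sigma'^{-1}B_\lambda)\le\int\tr(Q'^{-1}A_\lambda),\qquad A_\lambda=QAQ,\quad B_\lambda=\Sigma B\Sigma .
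\end{equation}
Put $\lambda_*=\nabla\varphi(u_*)=QMZ-\Sigma(u_*-MZ)$. Its Gaussian part is $M_\lambda Z$ with $M_\lambda=QM$, and its two second moments are $A_\lambda$ and $B_\lambda$.

Let $\hat u$ be admissible, with matrices $\hat M,\hat A,\hat B$. Rotating its argument $Z$ by a unitary matrix depending on $\theta$ changes neither $\hat A,\hat B$ nor $\E\varphi(\hat u)$. So we may assume that $\tr(\hat M^*M_\lambda)$ equals the nuclear norm $\|\hat M^*M_\lambda\|_1$. The remainders are uncorrelated with $Z$, so for every $Q'$,
\[
2\,\E\re\ip{\hat u}{\lambda_*}\ge2\|\hat M^*M_\lambda\|_1-\tr(\Sigma'\hat B)-\tr(\Sigma'^{-1}B_\lambda).
\]
After integration, \eqref{eq:adm} and \eqref{eq:dual} bound the subtracted terms by $\int\tr(Q'\hat A)+\int\tr(Q'^{-1}A_\lambda)$. For $\eta>0$, choose the metric $Q'$ that solves $Q'(\hat A+\eta I)Q'=A_\lambda+\eta I$. Each of these two integrands is then at most $\|(\hat A+\eta I)^{1/2}(A_\lambda+\eta I)^{1/2}\|_1$, which tends to $\|\hat M^*M_\lambda\|_1$ as $\eta\to0$. Hence $\int\E\re\ip{\hat u}{\lambda_*}\ge0$.

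Finally, $\int\E\re\ip{u_*}{\lambda_*}=0$, by $u\perp\lambda$ and Proposition~\ref{prop:limit}(a). The lemma follows from $\varphi(\hat u)\ge\varphi(u_*)+\re\ip{\hat u-u_*}{\lambda_*}$.
\end{IEEEproof}

\section{Exact Recovery and Its Failure}\label{app:exact}
In this appendix, constants do not depend on $\Lambda$.

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Take $\rho_1=\rho'$ and $\rho_2=\rho$, and let $v_R=R^{-1}\sum_i\varphi(\theta_i,\gamma_i;u_i)$. By \eqref{eq:sand}, \eqref{eq:phi}, Proposition~\ref{prop:limit} and Lemma~\ref{lem:opt}, we have $\liminf\E v_R\ge\frac\Lambda2\cD(\rho')$. The gradient of $v_R$ in $\gamma_i$ has norm at most $C\Lambda(1+|u_i|)/R$, so its variance tends to zero by \eqref{eq:poin}.

If the signal solves \eqref{eq:bp}, then $V$ meets $\prod_i\cC^2_i\subset\prod_i\tC_i$, and so $v_R\le C$. For large fixed $\Lambda$, the probability of this event tends to zero. \hfill$\blacksquare$

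\subsection{Proof of Theorem \ref{thm:main}(i)}
Choose $\rho<\rho_1<\rho_2=\rho'$. We first show that the penalized solution rarely leaves $\tC$. The probability must decay faster than any power of its Lipschitz constant, which requires a bound on $\Gamma$ that is uniform in $\theta$.

\begin{lemma}\label{lem:tail}
For $m>0$ and $\Lambda\ge\Lambda_0(m)$,
\[
\limsup_R\frac1R\sum_i\PP\{|\res(u_i)|>m\}\le Ce^{-cm^2\sqrt\Lambda}.
\]
\end{lemma}
\begin{IEEEproof}
Work along a subsequence as in Proposition~\ref{prop:limit}. Since $\cD(\rho_2)=0$, some admissible profile has $\int\E\dist^2(\hat u,\cC^2)\le1/\Lambda$. Lemma~\ref{lem:opt} gives $\int\E\varphi(u_*)\le C$, and then \eqref{eq:phi} gives
\begin{equation}\label{eq:l1}
\int\E|\lambda_*|\le C\sqrt\Lambda .
\end{equation}

With probability at least $c$, all tones of the site lie in $\Omega_1$. On this event $\tC$ is a single point $a$, and $\E[\lambda_*\mid\gamma]=-\Lambda((1+\Lambda)I+\Sigma)^{-1}\Sigma a$. Lemma~\ref{lem:sigma}(a) gives $\Sigma\preceq C\Lambda I$, so this vector has norm at least $c|\Sigma a|$. Averaging over the phases yields $\|\Sigma(\theta)\|\le C\,\E|\lambda_*|$.

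Next we bound $Q=q(\Sigma)$. Work in tone coordinates, where $\varphi$ is a sum over tones. If tone $k$ is not in $\Omega_2$, its term is radial. Its curvature in the direction $\imath u_{*k}$ is then $|\lambda_{*k}|/|u_{*k}|$ when $|u_{*k}|\ge w(\nu_k)/2$, and it is at most $C$ otherwise. In \eqref{eq:cpa}, let $x$ be the $k$th basis vector. Let $v$ be $2(1-\rho_2(\nu_k))^{-1}1_{k\notin\Omega_2}$ times the projection of $x$ onto that real direction, using $\imath\gamma_k$ if $u_{*k}=0$. Phase invariance gives $\E v=x$. Hence
\[
\tr Q\le C(1+\E|\lambda_*|+\|\Sigma\|)\le C(1+\E|\lambda_*|).
\]
By \eqref{eq:l1} and Lemma~\ref{lem:sigma}(c), $\Sigma\preceq C\sqrt\Lambda\,I$ almost everywhere.

Take the inner product of $\nabla\varphi(u_*)+\Sigma u_*=h_*$ with $\res(u_*)$. Using \eqref{eq:phi} and the boundedness of $\tC$, we get
\begin{equation}\label{eq:res}
|\res(u_*)|\le|h_*|/\Lambda+C\Lambda^{-1/2}.
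\end{equation}
Let $g=\operatorname{ess\,sup}\|\Gamma\|$, which is finite. Then $B\preceq C(1+g/\Lambda^2)I$ by \eqref{eq:res}. Also $G^{-2}\preceq2Q^2+2\Sigma^2\preceq C\Lambda Q$. Proposition~\ref{prop:limit}(c) and \eqref{eq:ward} now give
\[
\Gamma=\Sy[\mathcal NG^{-1}BG^{-1}\mathcal N^*]\preceq C\Lambda(1+g/\Lambda^2)\Sigma\preceq C\Lambda^{3/2}(1+g/\Lambda^2)I .
\]
Thus $g\le C\Lambda^{3/2}$ for large $\Lambda$. The lemma follows from \eqref{eq:res}, the Gaussian tail of $h_*$, and Proposition~\ref{prop:limit}(a).
\end{IEEEproof}

\begin{lemma}\label{lem:boost}
For each $m\in(0,1)$ there is a random $u'\in V$ with $\E\max_i\dist(u'_i,\tC_i)\le5m+o(1)$.
\end{lemma}
\begin{IEEEproof}
Let $T=P\bP^{-1}-I$. Its rows have bounded norm, and $\mu:=\max|T_{ik}|\le CR^{-1/3}$ by \eqref{eq:T1}. Put $m_j=2^{-j}m$, $\eta_0=m$ and $\eta_{j+1}=\eta_j+2m_j$, so that $\eta_j\le5m$. Starting from $u^0=u$, define
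\[
\psi^j_i=\Big(1-\frac{\eta_j+m_j}{|\res(u^j_i)|}\Big)_+\res(u_i^j),\qquad
u^{j+1}=u^j-P\bP^{-1}\psi^j,\qquad Y^j=T\psi^j .
\]
Then $u^{j+1}\in V$ and $|\res(u^{j+1}_i)|\le\eta_j+m_j+|Y^j_i|$. All these vectors are odd functions of $\gamma$. The vector of residuals of $u^j$ is $m_j\ell_j$-Lipschitz, where $\ell_j=C_1^{j+1}\Lambda/m$. Let
\[
a_j=\max_i\sum_k|T_{ik}|^2\,\PP\{|\res(u_k^j)|>\eta_j\}.
\]

Put $\chi_k=\min\{1,(|\res(u^j_k)|-\eta_j)_+/m_j\}$ and $H_i=(\sum_k|T_{ik}|^2\chi_k^2)^{1/2}$. If $\chi_k<1$, then $\psi_k^j$ vanishes near the current $\gamma$. Hence $|\nabla Y_i^j|\le Cm_j\ell_jH_i$. Moreover, $H_i$ is $\mu\ell_j$-Lipschitz and $\E H_i^2\le a_j$. Since $\E Y^j=0$, two applications of \eqref{eq:poin} give
\begin{equation}\label{eq:Yp}
\|Y^j_i/m_j\|_{L^p}\le C\big(\ell_j\sqrt{pa_j}+p\mu\ell_j^2\big).
\end{equation}
With $p=4$, this yields $a_{j+1}\le C(\ell_j^4a_j^2+\mu^4\ell_j^8)$. So for a suitable constant $C_2\ge1$, the numbers $\beta_j=C_2\ell_j^4a_j$ satisfy
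\[
\beta_{j+1}\le\beta_j^2+C\mu^4\ell_j^{12}.
\]

By Cauchy--Schwarz, \eqref{eq:T2} and Lemma~\ref{lem:tail}, we have $\limsup a_0\le Ce^{-cm^2\sqrt\Lambda}$. Fix $\Lambda$ so that $\beta_0\le1/4$ for large $R$. Let $J=\lceil3\log\log R\rceil$. For $j\le J$, $\ell_j$ is at most a power of $\log R$, so induction gives $\beta_j\le2^{-j-2}$. In particular, $\ell_J^2a_J\le(\log R)^{-2}$. Now \eqref{eq:Yp} with $p=\log R$ shows that $\E\max_i|Y_i^J|\to0$. Take $u'=u^{J+1}$.
\end{IEEEproof}

It remains to remove the error $m$. Return to tone coordinates, and rescale them so that $w=1$. Let $\mathcal Z$ be the null space of the sampler. For a support $\Omega$, put
\[
\phi_\Omega(z)=\sum_{k\in\Omega}\re(\bar s_kz_k)+\sum_{k\notin\Omega}|z_k| .
\]
Since $\|\alpha+z\|_1\ge\|\alpha\|_1+\phi_\Omega(z)$, recovery is exact if $\phi_\Omega>0$ on $\mathcal Z\setminus\{0\}$. Define
\[
\mathcal E=\sup\{-\phi_{\Omega_1}(z):z\in\mathcal Z,\ \|z\|_1\le1\}\ge0 .
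\]
The function $\phi_{\Omega_1}$ is the support function of $\prod_i\cC^1_i$, and $u'\perp\mathcal Z$. So Lemma~\ref{lem:boost} and \eqref{eq:sand} give $\E\mathcal E\le Cm+o(1)$ for every $m$. That is, $\E\mathcal E\to0$.

Realize the true support as $\Omega\subset\Omega_1$. There is an $\eta>0$ with the following two properties. Given $\Omega$, each other tone lies in $\Omega_1$ with probability at least $\eta$. Given $\Omega_1$, its tones lie outside $\Omega$ independently, with probabilities $\eta_k\ge\eta$. Averaging over $\Omega_1\setminus\Omega$ and its phases gives, for all $z\in\mathcal Z$ with $\|z\|_1=1$,
\[
\eta\|z_{\Omega^c}\|_1\le\phi_\Omega(z)+\E[\mathcal E\mid\Omega,s_\Omega].
\]
Fix a small $\beta>0$. Outside an event of probability $o(1)$, failure of recovery thus provides a $z\in\mathcal Z$ with $\|z\|_1=1$ and $\|z_{\Omega^c}\|_1\le\beta$. This vector lies in
\[
\mathcal Z_\beta=\{z\in\mathcal Z:\|z\|_1\le1,\ \|z_{\Omega_1^c}\|_1\le\beta\},
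\]
a symmetric set that depends only on $\Omega_1$. Therefore failure implies that the nonnegative variable
\[
\mathcal Y=\sup_{z\in\mathcal Z_\beta}\sum_{k\in\Omega_1}(\eta_k-1_{k\notin\Omega})|z_k|
\]
is at least $\eta(1-\beta)-\beta$.

Let $\sigma_k$ be independent random signs. We use symmetrization, the identity $|z_k|=\frac\pi2\E_{s_k}|\re(\bar s_kz_k)|$, and the contraction principle \cite[Ch.~4]{lt}. They give
\[
\E\mathcal Y\le2\,\E\sup_{\mathcal Z_\beta}\sum_{k\in\Omega_1}\sigma_k|z_k|
\le C\,\E\sup_{\mathcal Z_\beta}\sum_{k\in\Omega_1}\re(\bar s_kz_k)\le C(\E\mathcal E+\beta).
\]
By Markov's inequality, the upper limit of the failure probability is $O(\beta/\eta)$. Let $\beta\to0$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:tc}}
The dichotomy follows from Theorem~\ref{thm:main} and the monotonicity of $\cD$. For positivity, let $u$ be the projection of $\sigma Z$ onto $\cC$, where $0<\sigma\le1$. Then
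\[
\eta^2:=\sup_\theta\E|u-\sigma Z|^2\le C(\max\rho+e^{-c/\sigma^2}).
\]
We have $B\preceq\eta^2I$, and $A\succeq(\sigma-\eta)^2I$ when $\eta\le\sigma$. By Lemma~\ref{lem:sigma}(c), $u$ is admissible once $\eta\le c\sigma$. This holds if first $\sigma$ and then $\max\rho$ is small enough. \hfill$\blacksquare$

\section{The High-Compression Limit}\label{app:high}
Here constants do not depend on $L$, and $o(1)$ refers to $L\to\infty$. Write $t=\kappa/(L\log L)$, $I_0=\int\pi w^2/F$ and $F_0=\max(F/w^2)$, so that $\Upsilon=I_0F_0$. Abbreviate $w_k=w(\nu_k)$ and $\rho_k=\rho(\nu_k)$. Subscripts $k$ refer to tone coordinates.

Let $\Psi_n=\E\varepsilon^{(n)}\varepsilon^{(0)T}$ and $\Psi=\Psi_0=L\bP$. The eigenvalues of $\Psi$ lie between $\min F$ and $\max F$. The columns of $U(\theta)$ are approximate eigenvectors of this Toeplitz matrix. So, uniformly,
\begin{equation}\label{eq:toep}
\Psi_{kk}=F(\nu_k)+o(1),\qquad(\Psi^{-1})_{kk}=1/F(\nu_k)+o(1).
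\end{equation}
A joint cumulant of $\varepsilon$ is exponentially small in the largest gap between its time indices. In particular, the second and fourth cumulants are summable. Hence the variance of a quadratic form in $\varepsilon$ is at most $C$ times the squared Frobenius norm of its matrix.

\subsection{Recovery when $\kappa\Upsilon<1$}
Apply Lemma~\ref{lem:sigma}(a) with $v=\cP\bP^{-1}x$, followed by the trace property. A profile is admissible if $A\succeq\tilde A$, where
\[
\tilde A(\theta)=\sum_n\ee(n\theta)\,\E\big[(\varepsilon^{(n)}\varepsilon^{(n)T}-\Psi)\,q_n\,(\varepsilon^{(0)}\varepsilon^{(0)T}-\Psi)\big]
\]
and $q_n$ are the Fourier coefficients of $\Psi^{-1}B\Psi^{-1}$. The $n$th expectation is $\tr(q_n\Psi_n^T)\Psi_n+\Psi_nq_n^T\Psi_n$ plus a fourth-cumulant term. The absolute values of all entries of all $\Psi_n$ with $n\ne0$ have a bounded sum. Using the Schur test for the cumulant terms, we obtain, in operator norm,
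\begin{equation}\label{eq:cross}
\tilde A=\Big(\int\tr(\Psi^{-1}B)\Big)\Psi+O\big(\sup_\theta\|B\|\big).
\end{equation}

Choose $\kappa'$ with $\kappa I_0<\kappa'<1/F_0$. Let $g=(\kappa'\Psi/\log L)^{1/2}Z$, and let $u$ be the projection of $g$ onto $\cC$. In tone coordinates, write $u_k-g_k=w_ks_k1_{k\text{ active}}+r_k$. By \eqref{eq:toep}, $w_k^2/\E|g_k|^2\ge(1+c)\log L$. Hence
\[
\E|r|^2\le\sum_k\rho_k\E|g_k|^2+\sum_k\E(|g_k|-w_k)_+^2=O(\log^{-2}L).
\]
The phases are independent of $(Z,r)$. So $B\preceq\diag(\rho_kw_k^2)+\E rr^*$, and $M$ is within $O(1/\log L)$ of $(\kappa'\Psi/\log L)^{1/2}$. Now \eqref{eq:toep} and \eqref{eq:cross} give
\[
\tilde A\preceq\frac{\kappa I_0+o(1)}{\log L}\Psi,\qquad A\succeq\frac{\kappa'-o(1)}{\log L}\Psi .
\]
Thus $u$ is admissible for large $L$, and $\cD(t\pi)=0$.

\subsection{Failure when $\kappa\Upsilon>1$}
Suppose that $\cD(t\pi)=0$ for a fixed $\kappa$ and arbitrarily large $L$. Fix $\eta\in(0,1)$ and a trigonometric polynomial $p$, and put $f=\eta+|p|^2$. Use the metric $Q(\theta)=U\diag(f(\nu_k))U^*$. On sequences of Nyquist samples, its quadratic form is $\eta|v|^2$ plus the output energy of the filter $p$.

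Discard the filter outputs whose inputs cross a block boundary. This gives a metric $Q'\preceq Q$ that is constant in $\theta$ and satisfies $Q'\succeq\eta I$. The variable $\varepsilon^{(0)T}Q'\varepsilon^{(0)}$ is at least $\eta L$, has mean $L\int fF+O(1)$, and has variance $O(L)$. Also $\E|\ip x{\varepsilon^{(0)}}|^4\le C|x|^4$. Therefore
\[
G_Q\preceq G_{Q'}=\E\,\frac{\varepsilon^{(0)}\varepsilon^{(0)T}}{\varepsilon^{(0)T}Q'\varepsilon^{(0)}}\preceq\frac{1+o(1)}{L\int fF}\,\Psi .
\]

Take admissible profiles whose distance to $\cC$ tends to zero, and project them onto $\cC$. For this one metric, \eqref{eq:adm} survives with an arbitrarily small additive error. So we have a profile with values in $\cC$ for which $b:=\int\tr(\Psi^{-1}B)$ satisfies
\begin{equation}\label{eq:conv}
(1-o(1))\,b\int fF\le\frac1L\int\sum_kf(\nu_k)(A_{kk}+B_{kk})\,d\theta+\frac1L .
\end{equation}
The right side is bounded because $|u_k|\le w_k$. Hence $\int\tr B\le Cb\le C$.

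Again because $|u_k|\le w_k$, we have $B_{kk}\ge A_{kk}\,\E(|Z_1|-w_k/\sqrt{A_{kk}})_+^2$. If $A_{kk}\ge(1+\eta)w_k^2/\log L$, the last expectation is at least $L^{-1+\eta/2}$ for large $L$. So in every case
\[
A_{kk}\le(1+\eta)w_k^2/\log L+L^{1-\eta/2}B_{kk}.
\]
Substituting in \eqref{eq:conv} gives
\[
b\log L\le(1+\eta+o(1))\frac{\int fw^2}{\int fF}.
\]

For a lower bound on $b$, let $\zeta_k=s_k1_{k\text{ active}}/\sqrt{\rho_k}$. These variables are orthonormal and independent of $Z$. Hence $B\succeq\sum_kv_kv_k^*$, where $v_k=\E u\bar\zeta_k$ has $k$th entry $w_k\sqrt{\rho_k}$. By Cauchy--Schwarz and \eqref{eq:toep},
\[
b\ge\int\sum_k\frac{\rho_kw_k^2}{\Psi_{kk}}\,d\theta=\frac{\kappa I_0+o(1)}{\log L}.
\]
Thus $\kappa I_0\le(1+\eta)\int fw^2/\int fF$. Let $\eta\to0$, and let $|p|^2$ run through Fej\'er kernels centered at points where $F/w^2$ approaches $F_0$. We obtain $\kappa I_0F_0\le1$. Together with the previous subsection, this proves Theorem~\ref{thm:high}. \hfill$\blacksquare$

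\begin{thebibliography}{99}
\bibitem{tropp} J.~A. Tropp, J.~N. Laska, M.~F. Duarte, J.~K. Romberg, and R.~G. Baraniuk, ``Beyond Nyquist: Efficient sampling of sparse bandlimited signals,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, pp.~520--544, 2010.
\bibitem{harms} A.~Harms, W.~U. Bajwa, and R.~Calderbank, ``A constrained random demodulator for sub-Nyquist sampling,'' arXiv:1204.0839, 2012.
\bibitem{setti} M.~Mangia, R.~Rovatti, and G.~Setti, ``Analog-to-information conversion of sparse and non-white signals: Statistical design of sensing waveforms,'' in \emph{Proc. IEEE ISCAS}, 2011, pp.~2129--2132.
\bibitem{dt} D.~L. Donoho and J.~Tanner, ``Counting faces of randomly projected polytopes when the projection radically lowers dimension,'' \emph{J. Amer. Math. Soc.}, vol.~22, pp.~1--53, 2009.
\bibitem{almt} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp, ``Living on the edge: Phase transitions in convex programs with random data,'' \emph{Inf. Inference}, vol.~3, pp.~224--294, 2014.
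\bibitem{maleki} A.~Maleki, L.~Anitori, Z.~Yang, and R.~G. Baraniuk, ``Asymptotic analysis of complex LASSO via complex approximate message passing (CAMP),'' \emph{IEEE Trans. Inform. Theory}, vol.~59, pp.~4290--4308, 2013.
\bibitem{khaj} M.~A. Khajehnejad, W.~Xu, A.~S. Avestimehr, and B.~Hassibi, ``Analyzing weighted $\ell_1$ minimization for sparse recovery with nonuniform sparse models,'' \emph{IEEE Trans. Sig. Proc.}, vol.~59, pp.~1985--2001, 2011.
\bibitem{blm} M.~Bayati, M.~Lelarge, and A.~Montanari, ``Universality in polytope phase transitions and message passing algorithms,'' \emph{Ann. Appl. Probab.}, vol.~25, pp.~753--822, 2015.
\bibitem{ot} S.~Oymak and J.~A. Tropp, ``Universality laws for randomized dimension reduction, with applications,'' \emph{Inf. Inference}, vol.~7, pp.~337--446, 2018.
\bibitem{dsl} R.~Dudeja, S.~Sen, and Y.~M. Lu, ``Spectral universality of regularized linear regression with nearly deterministic sensing matrices,'' arXiv:2208.02753, 2022.
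\bibitem{wzf} T.~Wang, X.~Zhong, and Z.~Fan, ``Universality of approximate message passing algorithms and tensor networks,'' arXiv:2206.13037, 2022.
\bibitem{gjkp} N.~Gorini, C.~Jones, D.~Kunisky, and L.~Pesenti, ``Universality of first-order methods on random and deterministic matrices,'' arXiv:2604.11729, 2026.
\bibitem{chen} Z.~Chen, Y.~Zhang, Y.~Ji, Z.~Dong, and W.~Liu, ``A linear sparsity guarantee on random supports for subsampled unitary matrices,'' arXiv:2612.01557, 2026.
\bibitem{soven} P.~Soven, ``Coherent-potential model of substitutional disordered alloys,'' \emph{Phys. Rev.}, vol.~156, pp.~809--813, 1967.
\bibitem{ow} M.~Opper and O.~Winther, ``Adaptive and self-averaging Thouless--Anderson--Palmer mean-field theory for probabilistic modeling,'' \emph{Phys. Rev. E}, vol.~64, 056131, 2001.
\bibitem{map} J.~Ma and L.~Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol.~5, pp.~2020--2033, 2017.
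\bibitem{voi} D.~Voiculescu, ``Operations on certain non-commutative operator-valued random variables,'' \emph{Ast\'erisque}, no.~232, pp.~243--275, 1995.
\bibitem{gordon} Y.~Gordon, ``On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$,'' in \emph{Lecture Notes in Math.}, vol.~1317, 1988, pp.~84--106.
\bibitem{alberti} P.~M. Alberti, ``A note on the transition probability over $C^*$-algebras,'' \emph{Lett. Math. Phys.}, vol.~7, pp.~25--32, 1983.
\bibitem{lv} Yu.~Lyubarskii and R.~Vershynin, ``Uncertainty principles and vector quantization,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, pp.~3491--3501, 2010.
\bibitem{paulin} D.~Paulin, ``Concentration inequalities for Markov chains by Marton couplings and spectral methods,'' \emph{Electron. J. Probab.}, vol.~20, no.~79, 2015.
\bibitem{np} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
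\bibitem{pisier} G.~Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Lecture Notes in Math.}, vol.~1206, 1986, pp.~167--241.
\bibitem{lt} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\end{thebibliography}
\end{document}
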